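# Gluings of colored polytopes: the bound on (D−2)-cells in dimension four and higher

Claude

*Autonomous unpublished manuscript*

## Abstract

The discrete Einstein-Hilbert theory of a colored building block has a well-defined and non-trivial $1/N$ expansion only if the block admits a bubble-dependent degree. Lionni proved that this degree is unique, and that it exists whenever a certain supremum is attained. Bonzom proved that it is always attained for three-dimensional balls. We treat balls in all higher dimensions.

Our main result is that for $D\ge4$, every orientable building block, however singular, can be replaced with a convex simplicial polytope which has the same maximal gluings, up to tree-like insertions. We deduce that all colored convex $D$-polytopes admit a degree for their orientable gluings if and only if $D\le3$. In every dimension $D\geq4$, there is a polytope whose optimal scaling is irrational and for which no scaling gives a non-trivial expansion. There is another whose degree exists although the supremum is not attained. Large $N$ factorization also fails for polytopes.

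## List of symbols

| Symbol | Meaning |
|---|---|
| $b(G)$, $\kappa(G)$ | Numbers of bubbles and of connected components of a gluing |
| $\Phi_0(G)$ | The 0-score (Def. 1.1) |
| $\psi(G)$ | The quantity $\Phi_0(G)-D\kappa(G)$ |
| $M_B(b)$ | The maximum of $\psi$ over gluings of $b$ copies of $B$ |
| $\alpha_B$ | The supremum of $M_B(b)/b$ |
| $A/P$, $c(P)$ | Contraction of a partial pairing, and number of cycles it erases (Sec. 1.2) |
| $\operatorname{cyc}(\sigma)$ | The number of cycles of a permutation |

## Introduction

On an equilateral triangulation, the curvature term of the Einstein-Hilbert action reduces to a count of $(D-2)$-cells. For connected spaces $G$ made of $b(G)$ copies of a colored building block $B$, called a bubble, one is led to the formal sum
$$\sum_G \lambda^{b(G)}N^{D-\delta(G)},\qquad \delta(G)=D+\tilde a\,b(G)-\Phi_0(G).\tag{1}$$
Here $\Phi_0$ counts the $(D-2)$-cells on the boundaries of the blocks. Up to symmetry factors, (1) is the free energy of a random tensor model.

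The coefficient $\tilde a$ must be large enough for $\delta$ to be bounded from below. For a continuum limit to exist, some value of $\delta$ must also be taken infinitely often. When a real $\tilde a$ meets both requirements, we say that $B$ *admits a degree*.

In his thesis, Lionni showed that the only candidate for $\tilde a$ is the supremum $\alpha_B$ of $(\Phi_0-D)/b$, and that it works when this supremum is attained [12, §3.2.6]. He left open the remaining case, which he considered unlikely to occur [12, §4.2].

The blocks of geometric interest are the balls, since other blocks cannot produce PL manifolds. For $D=3$, Bonzom proved that their maximal gluings are tree-like, so that the degree always exists [4]. For general bubbles, tree-like gluings need not be maximal. This is shown by a six-dimensional example of Lionni and Monteil [12, §4.2], and by the failure of large $N$ factorization discovered by Gurau, Joos and Sudakov [9]. See also [2, 5]. The arguments of [9, 12] glue a bubble to its mirror image, which never beats a tree if the bubble is a polytope (Prop. 1.8). One could therefore hope that polytopes behave well in every dimension.

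We show that from dimension four on, convexity imposes no restriction at all on the problem (Thm. 3.3). We then answer the existence question for polytopes in every dimension (Thm. 4.5).

The paper is organized as follows.

- Section 1 contains the definitions and the earlier results that we use.
- Section 2 gives a criterion for a set of pairs of vertices to be bridges in every maximal gluing. It follows that any edge of a bubble can be forced to contract, by a subdivision which preserves convexity.
- Section 3 obtains every bubble from a polytope by such forced contractions. This is the main result.
- Section 4 builds non-connected bubbles whose maximal gluings solve a problem on permutations, and converts them into polytopes.
- Section 5 summarizes the results and states what remains open.

## 1 Bubbles, gluings and polytopes

### 1.1 The bubble-dependent degree

**Definition 1.1 (Bubble, gluing).** A *bubble* is a non-empty finite bipartite graph, with black and white vertices, in which each vertex meets exactly one edge of each color $1,\dots,D$. A *gluing* $G$ of a finite family of bubbles is a perfect matching $\tau$ of their vertices by edges of color 0, each joining black to white. The *0-score* $\Phi_0(G)$ is the total number of $0i$-cycles, that is, of cycles alternating color 0 and a color $i\geq1$.

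If color-0 edges may join any two vertices, we speak of *locally orientable* gluings. Gluings are orientable unless stated otherwise. Sections 1.2 and 2 and Theorem 3.3 hold in both conventions, with the same proofs.

We allow non-connected bubbles. Each bubble counts as one piece in the number $\kappa(G)$ of connected components of $G$. Set
$$\psi(G)=\Phi_0(G)-D\kappa(G).$$
A gluing is *maximal* if it maximizes $\psi$ among the gluings of the same bubbles. We write $M_B(b)$ for this maximum when there are $b$ copies of $B$.

A *switch* replaces color-0 edges $xx'$ and $yy'$ with $xy$ and $x'y'$. It changes the number of $0i$-cycles by at most one for each $i$. A switch between two different components merges them and merges $D$ pairs of cycles, so it preserves $\psi$. Hence $M_B$ is superadditive, and $M_B(b)$ is also the maximum of $\Phi_0-D$ over connected gluings.

**Theorem 1.2 (Lionni [12, §3.2.6]).** *The supremum $\alpha_B=\sup_b M_B(b)/b$ is finite. If $\tilde a<\alpha_B$, then $\delta$ is not bounded from below. If $\tilde a>\alpha_B$, it takes each value finitely often. If the supremum is attained, then $\tilde a=\alpha_B$ gives a non-negative rational degree which vanishes infinitely often.*

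This is stated in [12] for locally orientable gluings. In both conventions it follows from superadditivity and the bound $\Phi_0\le D|\tau|$.

### 1.2 Contractions and bridges

A *partial pairing* $P$ of a bubble $A$ is a set of disjoint black-white pairs which leaves some vertices unpaired. The *contraction* $A/P$ is the bubble on the unpaired vertices which has an edge of color $i$ for each path between them alternating color-$i$ edges and pairs. We write $c(P)$ for the number of closed alternating cycles, summed over the colors.

If $A$ belongs to a gluing $G$, we define $G/P$ by applying the same rule to color 0 as well. Pairs may be contracted one at a time, in any order. If all pairs are color-0 edges of $G$, then
$$\psi(G)=\psi(G/P)+c(P).\tag{2}$$

**Definition 1.3 (Bridge).** A pair $p$ of a bubble $A$ is a *bridge* of $G$ if there is a union $K$ of other bubbles, possibly empty, such that the vertex set $p\cup K$ is a union of color-0 edges.

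This is the notion of bridge in the stacked maps of [12, §3.1]. Indeed, complete the pairs under consideration into a pairing of every bubble. The *projected graph* has a node for each bubble, a node for each cycle alternating pairs and color-0 edges, and an edge for each pair. The bridges are exactly its cut-edges.

**Lemma 1.4.** *If $p$ is a bridge of $G$, then $\psi(G)=\psi(G/p)+c(p)$. A pair disjoint from $p$ is then a bridge of $G/p$ if and only if it is a bridge of $G$.*

**Proof.** If $p$ is not a color-0 edge, make it one by a switch. This detaches $K$, so the inverse switch is between different components and $\psi$ is preserved. Now apply (2). In the projected graph, contracting $p$ deletes a cut-edge, which does not change the status of the other edges. ∎

**Definition 1.5 (Rigid pairing).** A partial pairing $P$ of $A$ is *rigid* if every gluing $G$ of any family of bubbles containing $A$ satisfies
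$$\psi(G)\le\psi(G/P)+c(P),\tag{3}$$
with equality if and only if all pairs of $P$ are bridges of $G$.

By Lemma 1.4, the inequalities (3) can be chained together with their equality cases. Thus, if $P$ is rigid in $A$ and $P'$ is rigid in $A/P$, then $P\cup P'$ is rigid in $A$. Likewise, (3) and its equality case hold for a union of rigid pairings in several bubbles.

### 1.3 Polytopes

A bubble is *polytopal* if it is the dual graph of the boundary of a convex simplicial $D$-polytope whose vertices are properly colored by $1,\dots,D$. The edge dual to a ridge carries the color missing from that ridge. The building block is then the polytope itself. For instance, the graph of the cube represents the cross-polytope.

**Theorem 1.6 (Bonzom [4]).** *Let $D=3$ and let $B$ represent a ball. Then $M_B(b)=b\,M_B(1)$. In a connected maximal gluing of copies of $B$, each bubble has a pairing consisting of bridges.*

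We will modify polytopes by one operation. Let $J$ be a set of at least two colors. Let $R$ be a connected component of the graph left after deleting the colors in $J$. To *subdivide* $R$, replace each $x\in R$ with vertices $x_S$, for $\emptyset\ne S\subseteq J$, joined as follows.

- For $j\in J\setminus S$, an edge of color $j$ joins $x_S$ to $x_{S\cup j}$.
- For $j\in J$, the old edge of color $j$ at $x$ is attached to $x_{\{j\}}$.
- Each edge $xy$ of $R$ gives edges $x_Sy_S$ of the same color.

We abbreviate $x_{\{1,2\}}$ to $x_{12}$, and so on. In particular we may subdivide a vertex, when $J$ contains all colors, or an edge, when $J$ contains all colors but one. This is the balanced stellar subdivision, due to Fisk (see [10]).

**Lemma 1.7.** *Subdivision preserves polytopal bubbles.*

**Proof.** We follow the decomposition of [10, §3.3]. The vertices of $R$ are the facets containing a face $\phi=a_1\cdots a_m$ with colors $J$. Subdivision replaces $\phi*\operatorname{lk}\phi$ with $\Delta*\operatorname{lk}\phi$. Here $\Delta$ is the boundary of a cross-polytope with opposite vertices $a_j,a_j'$, minus the facet $\phi$. The set $S$ records the primed vertices of a facet.

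A stellar subdivision of $\phi$ with new vertex $a_1'$ gives $\partial(a_1'a_1\cdots a_m)$ minus $\phi$. For $j=m,\dots,2$, perform a stellar subdivision of $a_1'a_1\cdots a_{j-1}$ with new vertex $a_j'$. This turns the join factor $\partial(a_1'a_1\cdots a_j)$ into $\partial(a_1'a_1\cdots a_{j-1})*\{a_j,a_j'\}$, so we end with $\Delta$. Stellar subdivisions preserve boundary complexes of convex polytopes [6]. ∎

The next observation is not needed later. It shows why mirror gluings alone say nothing about polytopes.

**Proposition 1.8.** *Let $B$ be polytopal, with $2p$ vertices and $D\geq3$. The gluing of $B$ to its mirror image, which has $\psi=Dp-D$, satisfies $\psi\le2M_B(1)$.*

**Proof.** The $h$-vector of the polytope is non-negative and symmetric, with $h_0=h_D=1$ and $\sum h_k=2p$ [15, Ch. 8]. The number of bicolored cycles of $B$ is $f_{D-3}=\sum\binom k2h_k$. The $D$ self-gluings parallel to one of the colors therefore have mean 0-score
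$$p+\frac2Df_{D-3}=\frac{Dp}2+\frac1D\sum_kh_k\Bigl(k-\frac D2\Bigr)^2\ge\frac{D(p+1)}2.\qquad∎$$

## 2 Rigid pairings

### 2.1 A criterion

We regard sets of vertices as vectors over $\mathbb F_2$. The scalar product of two sets is the parity of their intersection. For a partial pairing $P$, let $W$ be the span of its pairs. Let $W_i\subseteq W$ be the span of the closed cycles alternating pairs and color-$i$ edges. For a subspace $U\subseteq W$, set
$$\Theta(U)=2\sum_{i=1}^D\dim\frac{W_i}{U\cap W_i}-D\dim\frac WU .$$

**Proposition 2.1.** *If $\Theta(U)>0$ for every subspace $U\subsetneq W$ spanned by pairwise disjoint sets, then $P$ is rigid.*

For a single pair joined by $h$ edges, the condition is $h>D/2$, as in [12, §3.2.1]. The criterion is close in spirit to the adequate subgraphs of Xu and Sankoff [13] for the genome median problem, where cycle counts have also been treated as ranks [14]. Here we must in addition control the number of components and the equality case.

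**Proof.** We may assume that $G$ is connected. Let $G'$ be the gluing of the same bubbles whose color-0 edges are the pairs of $P$ and the color-0 edges of $G/P$. By (2), $\psi(G')=\psi(G/P)+c(P)$.

Let $L$, $L'$ and $L_i$ be the spans of the color-0 edges of $G$, of those of $G'$, and of the color-$i$ edges. Each of these spaces is orthogonal to itself. The number of $0i$-cycles of $G$ is $\dim(L\cap L_i)$, and similarly for $G'$. A union of color-0 edges of $G$ which separates no pair is a union of color-0 edges of $G'$, so $L\cap W^\perp\subseteq L'$.

Suppose that $G'$ has $r$ components besides the one containing $P$, and let $Z$ be the span of their vertex sets. Then $Z\subseteq L_i$ for every $i$. Set
$$W^+=W\oplus Z\subseteq L',\qquad I=L\cap W^+ .$$
Since $G$ is connected, $L\cap Z=0$. Hence $I$ projects isomorphically onto a subspace $U\subseteq W$, and $I\cap L_i$ projects onto $U\cap W_i$.

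Both $L$ and $W^+$ are closed under intersection of sets, so $U$ is too. Its minimal non-empty elements are thus disjoint and span it. Put
$$t=\dim\frac{W^+}I=r+\dim\frac WU,\qquad d_i=\dim\frac{W^+\cap L_i}{I\cap L_i}=r+\dim\frac{W_i}{U\cap W_i}.$$

Every vector of $L\cap L_i$ is orthogonal to $I+(W^+\cap L_i)$, which has codimension $t-d_i$ in $W^+$. Therefore $Y=L\cap L_i\cap(W^+)^\perp$ has codimension at most $t-d_i$ in $L\cap L_i$. Both $Y$ and $W^+\cap L_i$ lie in $L'\cap L_i$, and their intersection lies in $I\cap L_i$. Hence
$$\dim(L'\cap L_i)\ge\dim Y+d_i\ge\dim(L\cap L_i)+2d_i-t .$$
Summing over $i$ gives $\Phi_0(G')-\Phi_0(G)\ge Dr+\Theta(U)$, that is,
$$\psi(G')-\psi(G)\ge\Theta(U).$$

This proves (3). Equality forces $U=W$. For each pair $p$ there is then $K\in Z$ with $p\cup K\in L$, so $p$ is a bridge. The converse follows from Lemma 1.4. ∎

### 2.2 Locking an edge

From now on $D\ge4$, unless stated otherwise.

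**Definition 2.2 (Lock).** Let $xy$ be an edge of color $\ell$ in a bubble with more than two vertices, and let $J$ be the set of the other colors. To *lock* $xy$, subdivide it, and then subdivide the new edge $x_Jy_J$. The resulting new edges of color $\ell$ are the *rungs*.

Contracting all the rungs gives the same bubble as contracting $xy$. Indeed, for each $j\in J$, the old color-$j$ edges at $x$ and $y$ end on the same rung $x_jy_j$.

The rungs are the vertices of a graph $T$ with edges colored by $J$. Its vertices are the sets $\emptyset\neq S\subsetneq J$ and primed copies $S'$ of the sets $\emptyset\ne S\subseteq J$. An edge of color $j$ either adds $j$ to a set within one of these two families, or joins $J\setminus j$ to $\{j\}'$. Each edge of $T$ gives a closed alternating cycle through two rungs. We use two properties.

**(T1)** The graph $T$ is connected, simple and bipartite. Color $j$ is missing only at the vertex $t_j=\{j\}$.

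**(T2)** There is a vertex $z$, neither equal nor adjacent to any $t_j$, each of whose edges lies on a chordless bicolored hexagon.

For (T2), take $z=\{i\}'$. As $|J|\ge3$, for each $j\in J\setminus i$ we have the chordless hexagon
$$\{i\}',\quad \{i,j\}',\quad \{j\}',\quad J\setminus j,\quad J\setminus\{i,j\},\quad J\setminus i .$$

**Proposition 2.3.** *The rungs of a lock form a rigid pairing.*

**Proof.** Identify $W$ with the subsets of $T$. Let $U$ be spanned by $m$ disjoint non-empty sets, which we call blocks.

We have $W_\ell=W$. For $j\in J$, the space $W_j$ contains the span $E_j$ of the color-$j$ edges of $T$, of dimension $(|T|-1)/2$. The image of $W_j$ in $W/U$ contains that of $E_j$, so
$$\Theta(U)\ge|T|-m+\sum_{j\in J}\bigl(m-1-2\dim(U\cap E_j)\bigr).$$

Call a set *$j$-closed* if it belongs to $E_j$. Let $f_j$ be the number of $j$-closed blocks, and $f(C)$ the number of colors for which a block $C$ is closed. Let $o_j=1$ if $t_j$ lies in a block, and $o_j=0$ otherwise. Let $q$ count the vertices, other than the $t_j$, which lie in no block. The last bound becomes
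$$\Theta(U)\ge q+\sum_C\bigl(|C|-1-f(C)\bigr)+\sum_{j\in J}\bigl(m+f_j-o_j-2\dim(U\cap E_j)\bigr).\tag{4}$$

Each term is non-negative. For the first sum, every vertex of $C$ has at least $f(C)$ distinct neighbors in $C$. For the second, the minimal non-empty sets of $U\cap E_j$ are disjoint and form a basis. They avoid $t_j$, and all but $f_j$ of them contain at least two blocks.

Suppose that all terms of (4) vanish. Each block is then a clique, hence a vertex or an edge. Moreover, if a block $C$ avoids $t_j$ and is not $j$-closed, there is another block $C'$, not $j$-closed, such that $C\cup C'$ is $j$-closed. Neither contains an edge of color $j$, so the color-$j$ edges map $C$ bijectively onto $C'$.

Since $q=0$, the vertex $z$ lies in a block. If this block were an edge, we could apply the previous statement with the second color of its hexagon. The resulting block would consist of two opposite vertices of the hexagon, which are not adjacent. Hence $\{z\}$ is a block.

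The same statement shows that every neighbor of a singleton block is a singleton block. As $T$ is connected, $U=W$. Proposition 2.1 now applies. ∎

Contracting the rungs of one lock leaves the other locks intact. With Lemma 1.7, we obtain the following.

**Corollary 2.4.** *Let $P$ be a partial pairing of $A$ consisting of edges. Locking all of them gives a bubble $A'$ with a rigid pairing $P'$ such that $A'/P'=A/P$. If $A$ is polytopal, so is $A'$.*

## 3 From bubbles to polytopes

We proceed in two steps. The first deals with the colors $1,\dots,D-1$, and the second with the last color.

### 3.1 All colors but one

A *sum of cubes* is a graph colored by $1,\dots,D-1$ which is obtained from the $(D-1)$-cube by subdividing vertices. By Lemma 1.7, it is polytopal in dimension $D-1$. The next proof adapts the representation of bubbles as boundary graphs in [12, §2.4.2].

**Proposition 3.1.** *Every bubble $B$ is the contraction of a rigid pairing in a bubble whose colors $1,\dots,D-1$ form a sum of cubes.*

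**Proof.** We first show that $B$, with color $D$ deleted, is of the form $F/P$ for a sum of cubes $F$ and some partial pairing $P$. Start with a large enough sum of cubes, and pair vertices arbitrarily until the right number remain. It suffices to be able to exchange the color-$i$ edges at two white vertices $x,y$ of $F/P$.

Subdivide $x$ and choose a color $j\ne i$ of $F$. Pair all new vertices except $x_j$, $x_i$ and $x_{ij}$ along their color-$j$ edges. After contraction:

- $x_j$ carries all the old edges of $x$ except that of color $i$, which is carried by $x_i$;
- $x_{ij}$ is joined to $x_j$ by color $i$, and to $x_i$ by all other colors.

Now pair $x_{ij}$ with $y$. Then $x_j$ and $x_i$ take the places of $x$ and $y$, with their color-$i$ edges exchanged.

Having found $F$ and $P$, add an edge of color $D$ on each pair of $P$. Add the color-$D$ edges of $B$ on the unpaired vertices. Contracting $P$ now gives $B$, and $P$ consists of edges, so Corollary 2.4 applies. On the colors $1,\dots,D-1$, locking an edge of color $D$ only subdivides vertices. ∎

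### 3.2 The last color

**Proposition 3.2.** *Let $F$ be polytopal in dimension $D-1\geq3$. Every bubble obtained by adding one color to $F$ is of the form $A/P$, where $A$ is polytopal and $P$ consists of edges.*

**Proof.** Rename the colors so that the added one is 4. We consider polytopal bubbles $A$ in which $F$ is a component of the graph without color 4. We take $P$ to be a set of disjoint edges covering exactly the vertices outside $F$. Then $A/P$ is $F$ with some edges of color 4 added, so only the alternating paths of color 4 matter.

A first example is the bipyramid over $F$. Its graph consists of two copies of $F$ joined by color 4, and $P$ can be taken to be the color-1 edges of the second copy.

As $F$ is connected, the transpositions of white vertices at distance two generate all permutations of the white vertices. It therefore suffices to modify $(A,P)$ so as to exchange the color-4 paths starting at $u$ and $w$, for any path $uvw$ in $F$. We may call 1 the color of $uv$, 2 the color of $vw$, and 3 another color of $F$. This is where four colors are needed.

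*Making room.* Subdivide, with $J=\{3,4\}$, the component $R$ containing $v$. It lies in $F$ and contains $u$ and $w$. For $x\in R$, rename $x_3,x_{34},x_4$ as $x,x',x''$.

The graph $F$ is unchanged. An edge of color 4 joins $x$ to $x'$, an edge of color 3 joins $x'$ to $x''$, and $x''$ carries the old color-4 edge of $x$. Add the edges $x'x''$ to $P$ for $x\ne u,v,w$.

Subdivide the three edges $u'u''$, $v'v''$ and $w'w''$. Then subdivide the edge $v'_{124}v''_{124}$, and call the new vertices $z'_S$ and $z''_S$. In particular, $z'_1$, $z'_2$, $z'_4$ are joined to $v'_{24}$, $v'_{14}$, $v'_{12}$ by colors 1, 2, 4 respectively. The same holds with double primes.

*Crossing the paths.* Write $-$ for an edge of color 4 and $=$ for an edge of another color. The new graph contains the three disjoint paths
$$v-v'_4=v''_4,$$
$$\begin{aligned}u-u'_4=u'_{14}-u'_1=v'_1-v'_{14}&=z'_2-z'_{24}=z'_{124}-z'_{12}=z''_{12}-z''_{124}\\&=z''_{14}-z''_1=v''_{24}-v''_2=w''_2-w''_{24}=w''_4,\end{aligned}$$
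$$\begin{aligned}w-w'_4=w'_{24}-w'_2=v'_2-v'_{24}&=z'_1-z'_{14}=z'_4-v'_{12}=v''_{12}-z''_4\\&=z''_{24}-z''_2=v''_{14}-v''_1=u''_1-u''_{14}=u''_4.\end{aligned}$$
Add their edges marked $=$ to $P$.

Consider the vertices created by the last four subdivisions. Exactly six edges of color 4 leave this set, and they do so at vertices of the three paths. The vertices of the set which are off the paths are therefore matched among themselves by color 4. Add these edges to $P$ as well.

Now $P$ again covers exactly the vertices outside $F$. The old color-4 edges of $u,v,w$ are attached to $u''_4,v''_4,w''_4$. Hence the paths from $u$ and $w$ have been exchanged, and the others keep their endpoints. The new bubble is polytopal by Lemma 1.7. ∎

### 3.3 The reduction

Bounds on the 0-score were transferred between a bubble and its partial gluings in [3, §5] and [12, §3.2], in particular situations. The following statement needs no hypothesis on the bubble.

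**Theorem 3.3 (Reduction to polytopes).** *Let $D\ge4$ and let $B$ be any bubble with $V$ vertices, connected or not. There is a polytopal bubble $\hat B$, with $O_D(V^3)$ vertices, and a rigid pairing $P$ such that $\hat B/P=B$. For orientable and for locally orientable gluings, the following hold.*

1. *A gluing of such polytopes, possibly together with other bubbles, is maximal if and only if all their distinguished pairs are bridges and the gluing obtained by contracting these pairs is maximal.*
2. *For every $b\geq1$,*
$$M_{\hat B}(b)=M_B(b)+c(P)\,b .$$

**Proof.** By Proposition 3.1, $B$ is a rigid contraction of a bubble to which Proposition 3.2 applies. By Corollary 2.4, that bubble is a rigid contraction of a polytopal one. The union of the two pairings is rigid.

The first step uses $O_D(V)$ vertices. The second uses $O_D(V^2)$ transpositions, each adding $O_D(V)$ vertices. Locking multiplies the size by a bounded factor.

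Every gluing of the contracted bubbles lifts to a gluing of the polytopes in which the pairs are color-0 edges. Both statements then follow from (2), (3) and the equality case of (3). ∎

The theorem is false for $D=3$. Two copies of $K_{3,3}$ joined by six edges as mirror images form a maximal gluing [12, §3.3.2]. Its lift would be a maximal gluing of two balls joined by six edges, whereas Theorem 1.6 allows only two.

The reduction also preserves Gaussian moments. For a tensor of size $N$ with independent standard complex Gaussian entries, Wick's theorem gives
$$\Bigl\langle\prod_j\operatorname{Tr}_{B_j}\Bigr\rangle=\sum_GN^{\Phi_0(G)},$$
where the sum is over all gluings of the $B_j$.

**Corollary 3.4.** *For any bubbles $B_1,\dots,B_m$, with corresponding polytopes and pairings $(\hat B_j,P_j)$, as $N\to\infty$,*
$$\Bigl\langle\prod_j\operatorname{Tr}_{\hat B_j}\Bigr\rangle\sim N^{\sum_jc(P_j)}\Bigl\langle\prod_j\operatorname{Tr}_{B_j}\Bigr\rangle .$$

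**Proof.** Let $P=\bigcup P_j$. Contraction never decreases $\kappa$, so (3) gives $\Phi_0(G)\le\Phi_0(G/P)+c(P)$. Equality holds exactly when all pairs are bridges and $\kappa$ is unchanged, that is, when all pairs are color-0 edges. The dominant terms of the two sums are thus in bijection. ∎

## 4 Existence of the degree

By Theorem 3.3, we may look for examples among non-connected bubbles of arbitrary topology. Their components will be random graphs, which prefer their mirror images to self-gluings, as observed in [9]. We need a version of this fact which is uniform in the number of copies.

### 4.1 Ports

A map $\varphi$ between sets of vertices *preserves* an edge $xy$ if $\varphi(x)\varphi(y)$ is an edge of the same color. Part (c) below is a colored form of the robust asymmetry of random graphs [7, 11].

**Lemma 4.1.** *There is $\eta=\eta(D)\in(0,\frac12]$ with the following property. For every $g$, there are bubbles $X_1,X_2,X_3$ on disjoint vertex sets of a common size $2n$ such that:*

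- *(a) they have no cycle of length at most $g$;*
- *(b) at least $\eta\min(k,2n-k)$ edges leave any set of $k$ vertices of $X_a$;*
- *(c) any injection $\varphi$ from $k$ vertices of $X_a$ into $X_{a'}$, which has no fixed point and either preserves or reverses black and white, preserves at most $(D-\eta)k/2$ edges.*

**Proof.** Choose all $3D$ color classes as independent uniform matchings. Each $X_a$ is then a random $n$-lift of the graph with two vertices and $D$ parallel edges.

Random lifts of a connected multigraph with more edges than vertices have edge expansion bounded away from zero, with probability tending to one [1]. This gives (b). Their numbers of short cycles are asymptotically independent Poisson variables [8], so (a) has positive limiting probability.

For $k\le n$, (c) follows from (b). Suppose that $\varphi$ violates (c) with $k>n$. It then preserves $E>7Dk/16$ edges. Its action on these edges decomposes into chains and cycles. Let $E_2$ count the edges on cycles of length two, and $k_2$ the vertices fixed by $\varphi^2$. As $\varphi^2$ preserves black and white, $E_2\le Dk_2/2$.

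Name each edge by its color and its white end. Given $\varphi$, a chain or cycle is determined by its first edge. A fixed edge has the form $x\varphi(x)$, so it is determined by its name. To describe the three graphs, we may thus omit the black ends of $E'\ge\frac23(E-E_2)+\frac12E_2$ edges. Since $D\ge4$,
$$E'+\frac{k_2}2\ge\frac23(E-E_2)+\Bigl(\frac12+\frac1D\Bigr)E_2\ge\frac{8E}{3D}>\frac{7k}6 .$$

There are $e^{O(n)}$ choices for $a$ and $a'$, the domain of $\varphi$, the vertices fixed by $\varphi^2$, and the names of the preserved, fixed and omitted edges. There are then at most $(2n)^{k-k_2/2}$ choices for $\varphi$, and $n^{3Dn-E'}$ for the remaining black ends. Dividing by $(n!)^{3D}$, the probability of such a violation is at most $e^{O(n)}n^{-n/6}$, which tends to zero. ∎

A *positive port* of type $a$ is a copy of $X_a$. A *negative port* is a copy with black and white exchanged. A color-0 edge is *straight* if it joins two copies of the same vertex. The *defect* $\operatorname{def}(Y)$ of a port $Y$ is $2n$ minus the largest number of straight edges joining $Y$ to a single other port. It is $2n$ if there is no other port.

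**Proposition 4.2.** *Let $r=\lceil6/\eta\rceil$, $g\ge4r+2$ and $\varepsilon=\eta/(24(2D+1))$. Every locally orientable gluing $\tau$ of ports satisfies*
$$\Phi_0\le\frac D2|\tau|-\varepsilon\sum_Y\operatorname{def}(Y).$$

**Proof.** The *length* of a $0i$-cycle will mean its number of color-0 edges. For $e\in\tau$, let $\ell_i(e)$ be the length of its $0i$-cycle, and define its *loss* as $D/2-\sum_i1/\ell_i(e)$. The losses add up to $\frac D2|\tau|-\Phi_0$. Call $e$ *short* if some $\ell_i(e)=1$.

Say that two color-0 edges are adjacent if they lie on a $0i$-cycle of length two. The components of this relation are the *clusters*. All edges of a cluster join the same ports, and either all or none of them are straight.

Consider a cluster with $k$ edges, $q$ cycles of length two and $d$ short edges. Its other cycles have length at least three, so its total loss satisfies
$$\Lambda\ge\frac{Dk-2q-4d}6.\tag{5}$$

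*Clusters between two ports.* Here $d=0$. If the cluster is straight, (b) gives $\Lambda\ge\frac\eta6\min(k,2n-k)$. Otherwise it defines an injection without fixed point which preserves $q$ edges. By connectedness of the cluster, this injection preserves or reverses the black and white vertices of the graphs $X_a$. Then (c) gives $\Lambda\ge\eta k/6$.

*Clusters inside one port.* The cluster defines an involution of $2k$ vertices which preserves $2q+d$ edges. Again (c) applies, and (5) gives $\Lambda\ge(\eta k-3d)/6$. Thus $\Lambda\ge\eta k/12$ whenever $d\le\eta k/6$.

Two short edges at distance $j$ in the cluster give a closed non-backtracking walk of length $2j+2$ in the port. By (a), $j>2r$. If $d\ge2$, the balls of radius $r$ around the short edges are therefore disjoint, and $k\ge rd$.

The only remaining case is $d=1$ and $k<r$. The preserved edges then form a forest, so $q\le k-1$, and (5) gives $\Lambda\ge(k-1)/3$. Hence $\Lambda\ge\eta k/12$, unless the cluster is a single short edge.

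*Isolated short edges.* Such an edge has non-negative loss. Its loss is at least $1/12$ unless it lies on a cycle of length three.

That cycle contains an edge which is neither short nor straight. Indeed, three short edges would give a hexagon in the port. If instead the second edge is straight, the third also joins two different ports, so it is not short. It is not straight either, since these two edges would then close a cycle of length two.

A given edge lies on $D$ cycles, so it accounts for at most $2D$ isolated short edges in this way.

*Conclusion.* Let $m$ be the number of non-straight edges. Let $m'$ be the sum of $\min(k,2n-k)$ over the straight clusters. We have shown that the total loss is at least $2\varepsilon(m+m')$.

If a port meets a straight cluster of size $k\ge n$, its defect is at most $2n-k$. Otherwise each of its vertices lies on a non-straight edge, or on a straight cluster with $\min(k,2n-k)=k$. Hence $\sum_Y\operatorname{def}(Y)\le2(m+m')$. ∎

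### 4.2 Gluings and permutations

Fix $g\ge4r+2$ with $g>40/\varepsilon$. Mark 20 edges of color 1 in $X_1$, and two in $X_2$. Their copies in the ports are called *slots*.

Let $B^\circ$ be the disjoint union of 16 ports: one of each sign of type 1, six of each sign of type 2, and one of each sign of type 3. It has 64 slots. Given an involution $\rho$ of the slots without fixed point, we define a bubble $B$ by deleting the slots and joining, with color 1, the white end of each slot $e$ to the black end of $\rho(e)$.

A gluing $\tau$ of $b$ copies of $B$ is also a gluing of copies of $B^\circ$, with 0-score $\Phi_0^\circ$. In the latter, start from the black end of a slot $e$ along color 0, and follow the $01$-cycle to the next slot $\mu(e)$. This defines a permutation $\mu$ of the slots, and
$$\Phi_0=\Phi_0^\circ-\operatorname{cyc}(\mu)+\operatorname{cyc}(\mu\rho).\tag{6}$$

A port is *perfect* if its defect vanishes. It is then entirely glued to a port of the same type and opposite sign. A gluing is *perfect* if all its ports are.

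**Lemma 4.3.** *Among all gluings of $b$ copies of $B$, the maximum of $\Phi_0$ is attained by a connected perfect gluing.*

**Proof.** Among the gluings which maximize $\Phi_0$, choose $\tau$ with the most perfect ports.

Suppose that a port $Y$ of type $a$ has $0<\operatorname{def}(Y)\le g$. Let $Y'$ be a port realizing this defect. Let $S\subset X_a$ be the set of vertices whose copies in $Y$ and $Y'$ are not matched together. By (a), $S$ spans a forest, so some $x\in S$ has at most one neighbor in $S$. At least $D-2$ unmarked edges lead from $x$ out of $S$.

Switch the color-0 edges at the two copies of $x$ so as to match them. This splits a cycle for at least $D-2$ colors, so $\Phi_0$ changes by at least $D-4\ge0$. Repeating the operation makes $Y$ perfect without touching any perfect port, a contradiction.

Each of the $m$ imperfect ports thus has defect greater than $g$. Among them, the two signs of each type are equally represented, so we may reglue them perfectly. By Proposition 4.2, this raises $\Phi_0^\circ$ by at least $\varepsilon gm$. It changes $\mu$ on at most $20m$ slots, so the other two terms of (6) lose at most $40m$ together. Hence $m=0$.

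Finally, ports of type 3 carry no slots. Regluing them along one cycle through all bubbles makes the gluing connected and preserves $\Phi_0$. ∎

In a perfect gluing, $\Phi_0^\circ=8Dnb$ and $\mu$ is an involution without fixed point. Call *strands* the cycles alternating the pairs of $\mu$ and of $\rho$. Each strand gives two cycles of $\mu\rho$, so
$$\Phi_0=(8Dn-32)\,b+2\,\#\{\text{strands}\}.\tag{7}$$

We now choose $\rho$. Write $e^+$ and $e^-$ for the copies of a marked edge $e$ in the two ports of type 1. A *line of length $\ell$* uses marked edges $e_1,\dots,e_\ell$ and pairs $e_j^-$ with $e_{j+1}^+$. Its entrance is $e_1^+$ and its exit is $e_\ell^-$. Divide the 20 marked edges into four lines of length 1, one of length 4, and six of length 2.

Call *out* and *in* the two slots of a port of type 2. To *attach* a line to this port is to pair out with the entrance and in with the exit. We complete $\rho$ as follows.

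- Close one line of length 1 on itself.
- Attach lines of lengths $1,1,1,4$ to the first four positive ports of type 2.
- Pair the out slot of each of the last two positive ports with the in slot of the other.
- Attach a line of length 2 to each negative port of type 2.

In a perfect gluing, the ports of type 1 define a permutation $\sigma$ of the $b$ bubbles, from positive to negative ports. A strand entering a line of length $\ell$ in bubble $j$ exits in bubble $\sigma^\ell(j)$. Similarly, the ports of type 2 define a permutation $\pi$ of $\{1,\dots,6\}\times\{1,\dots,b\}$. All pairs $(\sigma,\pi)$ occur. On this last set, define
$$u=\sigma\oplus\sigma\oplus\sigma\oplus\sigma^4\oplus\iota,\qquad v=(\sigma^2)^{\oplus6},$$
where $\iota$ exchanges $(5,j)$ and $(6,j)$.

A strand leaving a positive out slot applies $u$, then $\pi$, then $v^{-1}$, then $\pi^{-1}$, and is back at a positive out slot. Including the closed line, the number of strands is
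$$\Sigma(\sigma,\pi)=\operatorname{cyc}(\sigma)+\operatorname{cyc}(\pi^{-1}v^{-1}\pi u).$$

**Lemma 4.4.** *Let $\beta=(34-\sqrt6)/5$ and $\omega(b)=\beta b-\max\Sigma$. Then $\omega(b)\ge0$, $\omega(b)=o(b)$ and $\omega(b)\to\infty$.*

**Proof.** *Non-negativity.* The *level* of a cycle is the exponent of 2 in its length. Squaring turns a cycle of level $k\ge1$ into two cycles of level $k-1$, and preserves the length of an odd cycle. Let $m_k$ be the number of cycles of $\sigma$ of level $k$.

Let $\nu=2-\frac23\sqrt6\in(0,1)$, so that $3\nu^2-12\nu+4=0$. Give a cycle of level $k$ the weight
$$f_k=\frac15+\frac3{10}\nu^k,$$
and let $f$ of a permutation be the total weight of its cycles. We have $f_0=\frac12$ and $f_1=\beta-6$. For $k\ge2$, we have $1+3f_k+4f_{k-2}-12f_{k-1}=0$. Summing over the cycles of $\sigma$ and $\iota$ gives
$$\operatorname{cyc}(\sigma)+f(u)-f(v)=f_1b-(4-3f_1)\,m_1.\tag{8}$$

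Let $d=6b-\operatorname{cyc}(\pi^{-1}v^{-1}\pi u)$. Then $u$ differs from a conjugate of $v$ by $d$ transpositions. Each transposition merges or splits cycles, and the weights lie in $(\frac15,\frac12]$. Therefore $|f(u)-f(v)|\le\frac45d$. As $f_1<\frac13$, (8) gives
$$\beta b-\Sigma\ge\frac d5+3m_1.\tag{9}$$

*Sublinearity.* Let $\theta=3-\sqrt6$, so that $\theta^2-6\theta+3=0$. Set $x_0=\theta/3$, $x_1=0$, and $x_k=\frac23\theta^{k-1}$ for $k\ge2$. These numbers sum to 1.

Take $\sigma$ with $\lfloor x_kb/2^k\rfloor$ cycles of length $2^k$ for each $k\ge2$, and all other points fixed. The proportion of points on cycles of length $2^k$ tends to $x_k$. The identities
$$4x_0+x_2=6x_0,\qquad x_3+2=6x_2,\qquad 3x_k+x_{k+2}=6x_{k+1}\quad(k\ge2)$$
say that $u$ and $v$ have the same limiting proportions, which again sum to 1. Matching cycles of equal length gives a $\pi$ which conjugates them outside $o(b)$ points. Then $d=o(b)$ and $m_1=0$, so $\Sigma=\beta b-o(b)$ by (8).

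*Divergence.* By (9), it suffices to bound $b$ in terms of $d$ and $m_1$. For $k\ge1$, the numbers of cycles of level $k$ in $u$ and $v$ differ by
$$e_k=3m_k+4m_{k+2}-12m_{k+1}+b\,\mathbf 1_{k=1}.$$
A transposition affects three cycles, so $\sum_k|e_k|\le3d$.

Put $y_k=(m_k,m_{k+1})$, which vanishes for large $k$. For $k\ge2$ we have $\|y_k\|_\infty\le4\|y_{k+1}\|_\infty+d$. The form $Q(s,t)=3s^2-12st+4t^2$ has no non-zero integer zero, since its discriminant 96 is not a square. If $k\geq2$ and $e_k=0$, substitution gives
$$Q(y_k)=\tfrac43\,Q(y_{k+1}).$$

Now let $k$ decrease to 2. A run of $\ell$ steps with $e_k=0$ which starts from $y\neq0$ requires $3^\ell$ to divide $Q(y)\neq0$. A run which starts from 0 stays at 0. In both cases the end of the run is bounded in terms of its start.

There are at most $3d+1$ runs and at most $3d$ other steps. Hence $y_2$ is bounded in terms of $d$. Finally, $b=e_1+12m_2-4m_3-3m_1$ is bounded too. ∎

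### 4.3 The threshold

**Theorem 4.5 (Existence of the degree for polytopes).** *Let $D\ge2$. All polytopal bubbles of dimension $D$ admit a degree if and only if $D\le3$. More precisely, for every $D\ge4$ the following hold.*

1. *There is a polytopal bubble with $\alpha\in\mathbb Z+\frac{3-2\sqrt6}5$ such that, for every real $\tilde a$, either $\delta$ is not bounded from below, or only finitely many connected gluings have degree below any given bound.*
2. *There is a polytopal bubble with $M(b)=\alpha b-D$ for all $b$, where $\alpha$ is an integer. Its supremum is not attained, yet it admits an integer degree, whose leading order is $D$. This also holds for locally orientable gluings.*
3. *There are polytopal bubbles $A,A'$ such that $\langle\operatorname{Tr}_A\operatorname{Tr}_{A'}\rangle/(\langle\operatorname{Tr}_A\rangle\langle\operatorname{Tr}_{A'}\rangle)\to\infty$ as $N\to\infty$.*

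**Proof.** For $D=2$, Euler's formula gives $M_B(b)=bM_B(1)$. For $D=3$, the same holds by Theorem 1.6. The degree then exists by Theorem 1.2.

For (1), take the bubble $B$ of Section 4.2. Lemmas 4.3 and 4.4 and equation (7) give
$$M_B(b)=(8Dn-32+2\beta)\,b-2\omega(b)-D .$$
By Theorem 3.3, $M_{\hat B}(b)=\alpha b-2\omega(b)-D$ with $\alpha\in\mathbb Z+2\beta$. Since $0\le\omega(b)=o(b)$, this $\alpha$ is $\alpha_{\hat B}$. The least degree of a connected gluing of $b$ copies of $\hat B$ is
$$(\tilde a-\alpha)\,b+2\omega(b)+D .$$
It tends to $-\infty$ if $\tilde a<\alpha$, and to $+\infty$ if $\tilde a\ge\alpha$.

For (2), let $B$ consist of a positive and a negative port of type 3. By Proposition 4.2, $\Phi_0\le Dnb$ in both conventions. A ring of perfectly glued bubbles attains this bound. Hence $M_B(b)=Dnb-D$, and Theorem 3.3 applies.

For (3), let $X$ and $\bar X$ be these two ports, now regarded as separate bubbles. By Proposition 4.2, each has expectation $O(N^{Dn/2-2\varepsilon n})$. Their product has expectation at least $N^{Dn}$. Corollary 3.4 transfers this to the corresponding polytopes. ∎

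## 5 Summary and outlooks

The table describes orientable gluings of one colored convex polytope. It is the same for arbitrary balls.

| | $D=2,3$ | $D\ge4$ |
|---|---|---|
| The function $M_B(b)$ | Linear | That of any bubble, up to an integer multiple of $b$ |
| The coefficient $\alpha_B$ | Integer | May be irrational |
| Supremum attained | Always | Not always |
| Degree exists | Always | Not always |
| Leading order, if the degree exists | 0 | May be positive |

The attainment hypothesis in Theorem 1.2 is thus not necessary. For orientable gluings it also cannot be removed, nor replaced with convexity of the block once $D\ge4$.

Three limitations should be stated. First, Theorem 4.5(1) concerns orientable gluings, that is, complex tensor models, and we make no such claim for locally orientable ones. Second, the polytopes of Section 4 are very large, since their ports come from a probabilistic argument. Finally, the sum (1) runs over all gluings, as in [12], and these are in general only pseudo-manifolds. We do not know whether every polytope admits a degree when the sum is restricted to manifolds or to spheres.
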